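\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Si}{Si}

\begin{document}

\title[Grushin Riesz transforms]
{Grushin Riesz transforms as averages of Euclidean multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jotsaroop, Sanjay and Thangavelu that
the Riesz transforms of $G=-\Delta-|x|^2\partial_t^2$ are bounded on
$L^p(\R^{n+1})$, $1<p<\infty$. Each of them is an average of copies of one
scalar Fourier multiplier in two variables. Only Mehler's formula and the
Marcinkiewicz multiplier theorem in the plane are needed. The known higher
order and dimension free estimates come from the same computation.
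\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the $L^p$ boundedness of the Riesz transforms of
the Grushin operator $G=-\Delta-|x|^2\partial_t^2$ on $\R^n\times\R$,
$n\geq1$. The partial Fourier transform
$$ f^\lambda(x)=\int_{-\infty}^\infty f(x,t)e^{i\lambda t}\,dt $$
turns $G$ into the Hermite operators $H(\lambda)=-\Delta+\lambda^2|x|^2$,
$\lambda\in\R^*=\R\setminus\{0\}$. The scaled Hermite functions form an
orthonormal basis of eigenfunctions of $H(\lambda)$, with eigenvalues
$(2k+n)|\lambda|$, $k=0,1,2,\dots$. A uniformly bounded measurable family
$T(\lambda)$ of operators on $L^2(\R^n)$ defines a bounded operator $T$ on
$L^2(\R^{n+1})$ by $(Tf)^\lambda=T(\lambda)f^\lambda$, and we call
$T(\lambda)$ the multiplier of $T$. Put
$$ A_j(\lambda)=-\frac{\partial}{\partial x_j}+\lambda x_j,\qquad
A_j(\lambda)^*=\frac{\partial}{\partial x_j}+\lambda x_j. $$
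The Riesz transforms $R_j$ and $R_j^*$ are the operators with multipliers
$A_j(\lambda)H(\lambda)^{-1/2}$ and $A_j(\lambda)^*H(\lambda)^{-1/2}$.
Our purpose is to give a simple proof of the main theorem of Jotsaroop, Sanjay
and Thangavelu \cite[Theorem 1.1]{JST}.

\begin{thm}\label{main}
Let $n\geq1$ and $1\leq j\leq n$. Then $R_j$ and $R_j^*$ are bounded on
$L^p(\R^{n+1})$ for every $1<p<\infty$.
\end{thm}

The whole proof is contained in Section 2.1. With little extra work it also
gives two known extensions. The first concerns transforms of higher order. It
covers those attached to bigraded solid harmonics in \cite[Theorem 1.2]{JST},
whose multipliers are, on each half line $\pm\lambda>0$, linear combinations
of the ones below. In this form it is contained in Robinson and Sikora
\cite{RS}.

\begin{thm}\label{higher}
Let $W(\lambda)$ be a product of $d$ factors chosen among the $A_j(\lambda)$
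and $A_j(\lambda)^*$. Then the operator with multiplier
$W(\lambda)H(\lambda)^{-d/2}$ is bounded on $L^p(\R^{n+1})$ for every
$1<p<\infty$.
\end{thm}

The second is due to Sanjay and Thangavelu \cite{ST}.

\begin{thm}\label{free}
For $1<p<\infty$ there is a constant $C_p$, independent of $n$, such that
$$ \Big\|\Big(\sum_{j=1}^n\big(|R_jf|^2+|R_j^*f|^2\big)\Big)^{1/2}\Big\|_p
\leq C_p\|f\|_p. $$
\end{thm}

Several proofs of Theorem \ref{main} are available. The original one applies
the operator valued multiplier theorem of Weis. It has to show that the
Hermite Riesz transforms and their derivatives in $\lambda$ are R-bounded,
which takes Calder\'on--Zygmund kernel estimates, vector valued inequalities
and a study of commutators. Robinson and Sikora \cite{RS} start from the
boundedness of Riesz transforms on nilpotent Lie groups and apply
Coifman--Weiss transference; they also obtain weak type $(1,1)$ and treat more
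general operators. See \cite{BG} for another general class of subelliptic
operators. The recent obstacle problem method of \cite{OSS}, carried over to
stratified groups in \cite{MWZ}, gives weak type $(1,1)$ bounds and hence
addresses the range $p\leq2$. The spectral multiplier and Bochner--Riesz
theorems of \cite{JST} are separate results which we do not consider; for
these see also \cite{MS}.

The proof closest to ours is that of Sanjay and Thangavelu \cite{ST}, which
follows Coulhon, M\"uller and Zienkiewicz \cite{CMZ} and Lust-Piquard
\cite{LP1}, \cite{LP2}. There truncations of $R_j$ are written as integrals of
Hilbert transforms along curves against a derivative of the heat kernel of the
Heisenberg group. One then needs the integrability of that derivative,
transference from the group, and the $L^p$ theorem for the Hilbert transform
along the parabola \cite{SW}.

Our method is also a method of rotations, and we borrow two things from these
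works. Lemma \ref{gauss} is a version, for fixed $\lambda$, of the heat kernel
identity used in \cite{ST} after \cite{LP2}. The straightening of a vector
field by a shear appears in \cite{ST}, where it is credited to Strichartz
\cite{Str}. What we change is the decomposition. Inverting the Fourier
transform in $\lambda$ produces parabolas, whose symbols oscillate too fast
for the classical multiplier theorems. We keep $\lambda$ fixed and integrate
out the radial variable and the time. This leaves a single symbol which does
not oscillate and can be estimated in a few lines. No analysis on the
Heisenberg group, transference or singular integrals along curves are then
required. The only $L^p$ estimate we quote is the following theorem of
Marcinkiewicz, see \cite[Chapter IV, \S6]{S}.

\begin{thm}\label{marc}
Let $m\in C^2(\R^*\times\R^*)$ and suppose that
$$ [m]=\max_{k,l\in\{0,1\}}\ \sup_{u,\lambda\in\R^*}
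|(u\partial_u)^k(\lambda\partial_\lambda)^lm(u,\lambda)| $$
is finite. Then for $1<p<\infty$ the Fourier multiplier with symbol $m$ has
norm at most $C_p[m]$ on $L^p(\R^2)$.
\end{thm}

\section{Riesz transforms as averages of Fourier multipliers}

\subsection{On the first order Riesz transforms}

Since $A_j(\lambda)^*=-A_j(-\lambda)$, the reflection $t\to-t$ conjugates
$R_j^*$ to $-R_j$. So we only have to treat $R_j$.

For $z=a+ib\in\C^n$ with $a\neq0$ the quadratic form
$$ q_z(x)=\frac{(a\cdot x)(b\cdot x)}{|a|^2}
-\frac{(a\cdot b)(a\cdot x)^2}{2|a|^4} $$
satisfies $a\cdot\nabla q_z=b\cdot x$. We define a self-adjoint operator on
$L^2(\R^n)$ by
$$ D_z(\lambda)=e^{-i\lambda q_z}(-ia\cdot\nabla)e^{i\lambda q_z}
=-ia\cdot\nabla+\lambda\,b\cdot x. $$
For $r\in\R^*$ we have $D_{rz}(\lambda)=rD_z(\lambda)$ and
\begin{equation}\label{flow}
e^{irD_z(\lambda)}\varphi(x)=e^{i\lambda r\,b\cdot(x+ra/2)}\varphi(x+ra).
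\end{equation}

Given $m$ with $[m]<\infty$, let $T_z^m$ be the operator with multiplier
$m(D_z(\lambda),\lambda)$. The shear $S_zf(x,t)=f(x,t-q_z(x))$ preserves all
$L^p$ norms and $(S_zf)^\lambda=e^{i\lambda q_z}f^\lambda$. Hence
$$ T_z^m=S_z^{-1}M_aS_z, $$
where $M_a$ is the Fourier multiplier on $\R^{n+1}$ with symbol
$m(a\cdot\xi,\lambda)$. A linear change of the variable $x$ conjugates $M_a$
to the multiplier with symbol $m(\xi_1,\lambda)$ and does not alter the
operator norm. The latter acts only in $(x_1,t)$, so Theorem \ref{marc} gives
\begin{equation}\label{uniform}
\|T_z^mf\|_p\leq C_p[m]\,\|f\|_p,\qquad 1<p<\infty,
\end{equation}
with $C_p$ independent of $z$ and $n$. The factorisation also shows that
$T_z^m$ is strongly continuous in $z$ on $L^2$. Integrals of operators below
are strong integrals on $L^2$, and the null set $a=0$ is ignored.

By \eqref{uniform} and Minkowski's inequality, Theorem \ref{main} is a
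consequence of the following formula, in which $d\omega$ is the surface
measure on the unit sphere $S^{2n-1}\subset\C^n$.

\begin{thm}\label{rep}
There is a function $m$ with $[m]<\infty$ such that
$$ R_j=\int_{S^{2n-1}}\omega_j\,T_\omega^m\,d\omega,\qquad j=1,\dots,n. $$
\end{thm}

We first obtain a formula of this kind for the Hermite semigroup. For $s>0$
and $\lambda\in\R^*$ let $\tau=\lambda^{-1}\tanh\lambda s>0$. Mehler's
formula (see \cite{T}) states that $e^{-sH(\lambda)}$ has the kernel
$(\cosh\lambda s)^{-n}K(x,y)$, where
$$ K(x,y)=(4\pi\tau)^{-n/2}
\exp\Big(-\frac{|x-y|^2}{4\tau}-\frac{\lambda^2\tau|x+y|^2}{4}\Big). $$
Let $d\gamma(z)=(4\pi)^{-n}e^{-|z|^2/4}\,da\,db$, a probability measure on
$\C^n$.

\begin{lem}\label{gauss}
With this notation,
$$ A_j(\lambda)e^{-sH(\lambda)}
=\frac{1+\lambda\tau}{2i\sqrt\tau\,(\cosh\lambda s)^n}
\int_{\C^n}z_j\sin\big(\sqrt\tau D_z(\lambda)\big)\,d\gamma(z). $$
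\end{lem}

\begin{proof}
Put $L(x,y)=\tau^{-1/2}(x_j-y_j)+\lambda\tau^{1/2}(x_j+y_j)$. Differentiating
in $x$ we find
$$ A_j(\lambda)K=\frac{1+\lambda\tau}{2\sqrt\tau}\,LK. $$
On the other hand, take $r=\sqrt\tau$ and a Schwartz function $\varphi$ in
\eqref{flow}, and integrate against $z_j\,d\gamma(z)$. With $y=x+\sqrt\tau a$
and $\eta=\lambda\sqrt\tau(x+y)/2$, the integral in $b$ is
$$ (4\pi)^{-n/2}\int_{\R^n}(a_j+ib_j)e^{ib\cdot\eta}e^{-|b|^2/4}\,db
=(a_j-2\eta_j)e^{-|\eta|^2}=-Le^{-|\eta|^2}. $$
Changing the variable from $a$ to $y$, we see that
$\int z_je^{i\sqrt\tau D_z(\lambda)}d\gamma(z)$ has the kernel $-LK$. The
cosine part of this integral vanishes by the symmetry $z\to-z$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
Fix $\lambda$, write $\pm$ for its sign, and let $\varphi$ be a finite linear
combination of eigenfunctions of $H(\lambda)$. We insert Lemma \ref{gauss} in
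$$ A_j(\lambda)H(\lambda)^{-1/2}\varphi
=\int_0^\infty A_j(\lambda)e^{-sH(\lambda)}\varphi\,\frac{ds}{\sqrt{\pi s}} $$
and replace $s$ by $s/|\lambda|$. The right hand side becomes
\begin{equation}\label{basic}
\int_0^\infty\!\!\int_{\C^n}z_j
\sin\Big(\sqrt{\tfrac{\tanh s}{|\lambda|}}\,D_z(\lambda)\Big)\varphi
\,d\gamma(z)\,w_\pm(s)\,ds,
\end{equation}
where
$$ w_\pm(s)=\frac{1\pm\tanh s}{2i\sqrt{\pi s\tanh s}\,(\cosh s)^n}. $$
In polar coordinates $z=r\omega$ this is
\begin{equation}\label{polar}
\int_0^\infty\!\!\int_{S^{2n-1}}\omega_j\,
\psi\Big(\sqrt{\tfrac{\tanh s}{|\lambda|}}\,D_\omega(\lambda)\Big)\varphi
\,d\omega\,w_\pm(s)\,ds,
\end{equation}
where $\psi(v)=\int_0^\infty\sin(rv)g(r)\,dr$ and
$g(r)=(4\pi)^{-n}r^{2n}e^{-r^2/4}$. Accordingly we define
\begin{equation}\label{symbol}
m(u,\lambda)=\mu_\pm\big(u/\sqrt{|\lambda|}\big),\qquad
\mu_\pm(v)=\int_0^\infty\psi\big(v\sqrt{\tanh s}\big)w_\pm(s)\,ds.
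\end{equation}
It remains to check that $[m]<\infty$ and that the integrals in \eqref{polar}
may be interchanged.

Let $\psi_k=(v\frac{d}{dv})^k\psi$ for $k=0,1,2$. Integration by parts shows
that applying $v\frac{d}{dv}$ to $\psi$ replaces $g$ by $-(rg)'$. So $\psi_k$
is the sine transform of a function $g_k$ which is a polynomial times
$e^{-r^2/4}$. We have $|\psi_k(v)|\leq|v|\int_0^\infty r|g_k|\,dr$, and one
more integration by parts gives
$|v\psi_k(v)|\leq|g_k(0)|+\int_0^\infty|g_k'|\,dr$. Thus
\begin{equation}\label{psi}
|\psi_k(v)|\leq C\min(|v|,|v|^{-1}).
\end{equation}
In particular
\begin{equation}\label{dom}
\big|\psi_k\big(v\sqrt{\tanh s}\big)w_\pm(s)\big|\leq C|v|\,s^{-1/2}e^{-s},
\end{equation}
so we may differentiate under the integral sign in \eqref{symbol}. For
$s\leq1$ we have $s/2\leq\tanh s\leq s$ and $|w_\pm(s)|\leq C/s$, while
$|w_\pm(s)|\leq Ce^{-s}$ for $s\geq1$. Hence, by \eqref{psi},
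$$ \Big|\Big(v\frac{d}{dv}\Big)^k\mu_\pm(v)\Big|
\leq C\int_0^\infty\min\Big(|v|\sqrt s,\frac1{|v|\sqrt s}\Big)\frac{ds}{s}+C. $$
The last integral equals $4$ for every $v\neq0$. On functions of
$v=u/\sqrt{|\lambda|}$ the operators $u\partial_u$ and
$\lambda\partial_\lambda$ act as $v\frac{d}{dv}$ and $-\frac12v\frac{d}{dv}$.
Therefore $[m]<\infty$.

By \eqref{dom} and the spectral theorem, the integrand in \eqref{polar} has
$L^2$ norm at most
$C|\lambda|^{-1/2}\|D_\omega(\lambda)\varphi\|_2\,s^{-1/2}e^{-s}$. As
$\varphi$ is a Schwartz function, $\|D_\omega(\lambda)\varphi\|_2$ is bounded
in $\omega$, and Fubini's theorem gives
$$ A_j(\lambda)H(\lambda)^{-1/2}\varphi
=\int_{S^{2n-1}}\omega_j\,m(D_\omega(\lambda),\lambda)\varphi\,d\omega. $$
Since $m$ is bounded, this extends to all $\varphi\in L^2(\R^n)$. For
$f,h\in L^2(\R^{n+1})$ we take $\varphi=f^\lambda$, pair with $h^\lambda$ and
integrate in $\lambda$ to get
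$(R_jf,h)=\int\omega_j(T_\omega^mf,h)\,d\omega$. This proves Theorem
\ref{rep}, and with it Theorem \ref{main}.
\end{proof}

\subsection{Riesz transforms of higher order}

As in \cite{JST}, we deduce Theorem \ref{higher} by factoring into transforms
of the first order. Let $\mathcal M$ be the set of multipliers whose operators
are bounded on $L^p(\R^{n+1})$ for all $1<p<\infty$. It is an algebra, and by
duality it is closed under adjoints. By Theorem \ref{marc} it contains the
indicator functions of the half lines $\pm\lambda>0$, so we may work on one
half line at a time. We drop $\lambda$ from the notation. All identities are
understood on finite linear combinations of eigenfunctions of $H$.

For $\kappa\geq0$ let $H_\kappa=H+\kappa|\lambda|$. Using $H_\kappa^{-1/2}$ in
place of $H^{-1/2}$ in Section 2.1 only multiplies $w_\pm(s)$ by
$e^{-\kappa s}$, which preserves all the estimates. Hence
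\begin{equation}\label{shift}
BH_\kappa^{-1/2}\in\mathcal M
\quad\text{for } \kappa\geq0,\ B\in\{A_1,\dots,A_n,A_1^*,\dots,A_n^*\}.
\end{equation}

Write $W=B_d\cdots B_1$. From $[H,A_j]=2\lambda A_j$ and
$[H,A_j^*]=-2\lambda A_j^*$ we get $HB_l=B_l(H+2\epsilon_l|\lambda|)$ with
$\epsilon_l\in\{1,-1\}$. Put $\kappa_1=2d$ and
$\kappa_{l+1}=\kappa_l-2\epsilon_l$ for $1\leq l<d$. These numbers are
positive and $H_{\kappa_{l+1}}^{-1/2}B_l=B_lH_{\kappa_l}^{-1/2}$. Consequently
$$ WH_{2d}^{-d/2}
=\big(B_dH_{\kappa_d}^{-1/2}\big)\cdots\big(B_1H_{\kappa_1}^{-1/2}\big)
\in\mathcal M. $$
Next, since $[A_1^*,A_1]=2\lambda$,
$$ H_{2d}=\frac12\sum_{j=1}^n(A_jA_j^*+A_j^*A_j)\pm d\,(A_1^*A_1-A_1A_1^*). $$
So $Q=H_{2d}^{1/2}H^{-1/2}=H_{2d}^{-1/2}H_{2d}H^{-1/2}$ is a linear
combination of products $(BH_{2d}^{-1/2})^*(BH^{-1/2})$, and
$Q\in\mathcal M$ by \eqref{shift}. As $WH^{-d/2}=WH_{2d}^{-d/2}Q^d$, Theorem
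\ref{higher} follows.

\section{On the dependence on the dimension}

We finally prove Theorem \ref{free}. By Theorem \ref{main} we may assume that
$n\geq12$, and by reflection in $t$ we need only consider $R_1,\dots,R_n$. In
these dimensions polar coordinates are unnecessary. Define $\tilde m$ and
$\tilde\mu_\pm$ by \eqref{symbol} with $\sin$ in place of $\psi$.

\begin{lem}\label{large}
We have $\sup_{n\geq12}[\tilde m]<\infty$.
\end{lem}

\begin{proof}
The substitution $r=\sqrt{\tanh s}$ gives $\tilde\mu_\pm=F/(i\sqrt\pi)$, where
$$ F(v)=\int_0^1\sin(vr)h_n(r)\frac{dr}{r},\qquad
h_n(r)=\frac{r(1\pm r^2)}{\sqrt{\artanh(r^2)}}\,(1-r^4)^{n/2-1}. $$
The function $h_8$ belongs to $C^2[0,1]$. Indeed, $r^{-2}\artanh(r^2)$ is
smooth and positive on $[0,1)$, and near $r=1$ the $k$-th derivative of
$(\artanh(r^2))^{-1/2}$ is $O((1-r)^{-k})$. Now $h_n=(1-r^4)^\nu h_8$ with
$\nu=n/2-4\geq2$. Hence $h_n(1)=h_n'(1)=0$ and, using
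$(1-r^4)^{\nu-2}\leq e^2e^{-\nu r^4}$,
$$ \int_0^1\big(|h_n'|+r|h_n''|\big)\,dr
\leq C+C\int_0^\infty(\nu r^3+\nu^2r^7)e^{-\nu r^4}\,dr=\frac{3C}{2} $$
with an absolute constant $C$. The function
$\Si(v)=\int_0^v y^{-1}\sin y\,dy$ is bounded, and integration by parts gives
\begin{gather*}
F(v)=-\int_0^1\Si(vr)h_n'(r)\,dr,\qquad
vF'(v)=-\int_0^1\sin(vr)h_n'(r)\,dr,\\
v\big(vF'(v)\big)'=\int_0^1\sin(vr)\big(rh_n'(r)\big)'\,dr.
\end{gather*}
All three are bounded uniformly in $v$ and $n$, which proves the lemma.
\end{proof}

The estimate \eqref{dom} holds with $\sin$ in place of $\psi_k$, and
$\|D_z(\lambda)\varphi\|_2\leq C_{\varphi,\lambda}|z|$. We may therefore
interchange the integrals in \eqref{basic}, and as before we obtain
$$ R_jf=\int_{\C^n}z_j\,T_z^{\tilde m}f\,d\gamma(z),\qquad f\in L^2(\R^{n+1}). $$
The rest is the Gaussian argument of Pisier \cite{P}; see also \cite{DR}. Let
$f\in L^2\cap L^p$. Since $z\to T_z^{\tilde m}f$ is continuous in $L^2$ for
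$a\neq0$, we can choose $T_z^{\tilde m}f(x,t)$ jointly measurable. For every
unit vector $c\in\C^n$ the function $\sum c_jz_j$ has the same distribution
under $\gamma$ as $z_1$. So H\"older's inequality gives, almost everywhere,
\begin{align*}
\Big(\sum_{j=1}^n|R_jf|^2\Big)^{1/2}
&=\sup_{|c|=1}\Big|\int_{\C^n}\Big(\sum_{j=1}^nc_jz_j\Big)
T_z^{\tilde m}f\,d\gamma(z)\Big|\\
&\leq\|z_1\|_{L^{p'}(\gamma)}
\Big(\int_{\C^n}|T_z^{\tilde m}f|^p\,d\gamma(z)\Big)^{1/p}.
\end{align*}
The factor $\|z_1\|_{L^{p'}(\gamma)}$ does not depend on $n$. Taking $L^p$
norms and using \eqref{uniform} and Lemma \ref{large}, we obtain Theorem
\ref{free}.

\end{document}
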